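\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
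\DeclareMathOperator{\mean}{M}
\DeclareMathOperator{\cov}{C}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\SO}{SO}

\title[Splitting covariance-modulated transport]{A short Lagrangian proof of the splitting theorem\\ for covariance-modulated optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burger, Erbar, Hoffmann, Matthes and Schlichting showed that the covariance-modulated transport distance splits, up to a rotation, into a shape part and a moment part. We give a short proof of this theorem by working with curves of random vectors. The splitting then reduces to the product rule and Pythagoras' theorem in $L^2$. Finiteness of the distance follows from the independent coupling, which also repairs a step of the original argument. The same viewpoint shows that an optimal rotation exists and that geodesics exist without smallness or symmetry assumptions.
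\end{abstract}

\maketitle

\section{Introduction}

This note deals with the distance between probability measures on $\R^d$ given by
\begin{equation}\label{eq:W}
\cW(\mu_0,\mu_1)^2=\inf\Bigl\{\frac12\int_0^1\!\!\int |V_t|^2_{\cov(\mu_t)}\dd\mu_t\dd t\ :\ \partial_t\mu_t+\nabla\cdot(\mu_tV_t)=0\Bigr\},
\end{equation}
where $\cov(\mu)$ is the covariance matrix of $\mu$ and $|v|_C^2=\ip{v}{C^{-1}v}$. Its basic structural property is the splitting theorem of Burger, Erbar, Hoffmann, Matthes and Schlichting \cite[Theorem~1.7]{BEHMS}. The cost is the sum of two terms, one for moving the mean and covariance and one for changing the normalized shape, and they interact only through a rotation.

Our aim is a short proof of this theorem. We represent a curve of measures by random vectors $X_t$ and write $X_t=m_t+A_tY_t$, where $Y_t$ has mean zero and identity covariance. The product rule gives
\begin{equation}\label{eq:product}
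A^{-1}\dot X=A^{-1}\dot m+(A^{-1}\dot A)\,Y+\dot Y .
\end{equation}
The squared $L^2$ norm of the left-hand side is the inner integral in \eqref{eq:W}. If $A^{-1}\dot A$ is symmetric, the three terms on the right are orthogonal. They are the contributions of the mean, the covariance and the shape.

\subsubsection*{Relation to earlier work}

The distance \eqref{eq:W} was introduced by Garbuno-Inigo, Hoffmann, Li and Stuart \cite{GHLS}. The only earlier proof of the splitting that we know is the one in \cite[Sections~2.1--2.2]{BEHMS}, which works with the continuity equation throughout. The choice of $A_t$, the Eulerian form of the resulting energy identity, and the use of Gronwall's inequality to control the covariance are all due to those authors. The simplification comes from passing to random vectors at the outset, and affects each step.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
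\begin{tabular}{p{0.17\textwidth}p{0.46\textwidth}p{0.27\textwidth}}
\hline
Step & In \cite{BEHMS} & Here\\
\hline
Finiteness & Covariance bounds along Wasserstein geodesics, via optimal maps and Aleksandrov's theorem (Proposition~2.1, Theorem~2.3) & The segment between two independent vectors\\
Non-degeneracy & An estimate with pseudo-inverses, eigenbases and ranks (Lemma~2.2) & One line of Cauchy--Schwarz\\
Energy identity & Transformation of the continuity equation and a time-dependent quadratic test function (Proposition~2.4) & Pythagoras in \eqref{eq:product}\\
Taking infima & Comparison of normalizations, an equation for the rotation, and the gradient form of optimal velocities (Remarks~2.5--2.7 and the final argument) & The bijection $X\leftrightarrow Y$\\
\hline
\end{tabular}
\end{center}

\noindent
In the first step a change is necessary, since the covariance can degenerate along a Wasserstein geodesic (Example~\ref{ex}). We use no result of \cite{BEHMS}. The only input from transport theory is the classical superposition principle \cite{AGS}, which makes no reference to means or covariances.

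Viewing Wasserstein space as a quotient of $L^2$ is a standard idea, see Otto \cite{Otto} and Lisini \cite{Lisini}. Measures on paths also appear in \cite[Section~3]{BEHMS}, in the study of geodesics. Decompositions of kinetic energy in a moving frame are classical in mechanics \cite{LR}. A finite-dimensional relative of the splitting is the Riemannian submersion $a\mapsto a^\T a$ of Bauer, Klassen, Preston and Su \cite[Theorem~3.3]{BKPS}. Geodesics under a variance constraint were found by Carlen and Gangbo \cite{CG}. Under a covariance constraint the vectors $Y_t$ lie in a Stiefel manifold of $L^2$. Harms and Mennucci \cite[Theorem~3]{HM} obtained minimal geodesics in such manifolds by reduction to finite dimensions. Section~\ref{sec:geo} uses a reduction of the same kind, carried out with Gram matrices in place of the geodesic equation.

\subsubsection*{Notation}
\mbox{}

\begin{center}\small
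\begin{tabular}{ll}
$\cP_2$ & probability measures on $\R^d$ with finite second moment\\
$\mean(\mu)$, $\cov(\mu)$ & mean and covariance matrix of $\mu\in\cP_2$\\
$\cP_{2,+}$ & those $\mu\in\cP_2$ with $\cov(\mu)\succ0$\\
$\cP_{0,\Id}$ & those $\mu\in\cP_2$ with $\mean(\mu)=0$ and $\cov(\mu)=\Id$\\
$\bar\mu\in\cP_{0,\Id}$ & image of $\mu\in\cP_{2,+}$ under $x\mapsto\cov(\mu)^{-1/2}(x-\mean(\mu))$\\
$|v|_C^2$, for $C\succcurlyeq0$ & $\ip{v}{C^{-1}v}$ if $v\in\im C$, and $+\infty$ otherwise\\
$\Cov(X,Y)$, $\Cov(X)$ & $\E[(X-\E X)(Y-\E Y)^\T]$ and $\Cov(X,X)$\\
$\|B\|_\HS^2$ & $\tr(B^\T B)$
\end{tabular}
\end{center}

\subsection{Results}

\subsubsection{The three minimization problems}

We take the definitions from \cite{BEHMS}. Let $\CE(\mu_0,\mu_1)$ consist of the distributional solutions $(\mu,V)$ of the continuity equation for which $V$ is Borel and $(\mu_t)_{t\in[0,1]}$ is a weakly continuous curve in $\cP_2$ from $\mu_0$ to $\mu_1$. The infimum of the empty set is $+\infty$.

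\begin{definition}[Modulated and constrained transport]
The distance $\cW$ is defined by \eqref{eq:W}, with the infimum over $\CE(\mu_0,\mu_1)$. For $\mu_0,\mu_1\in\cP_{0,\Id}$, the quantity $\cW_{0,\Id}(\mu_0,\mu_1)^2$ is the same infimum under the constraint $\mu_t\in\cP_{0,\Id}$ for all $t$.
\end{definition}

The \emph{frame} of an absolutely continuous curve of matrices $C_t\succ0$ is the solution of
\begin{equation}\label{eq:frame}
\dot A_t=\tfrac12\dot C_tA_t^{-\T},\qquad A_0=C_0^{1/2}.
\end{equation}
We check in Section~\ref{sec:split} that it is well defined and that $C_1^{-1/2}A_1\in\SO(d)$.

\begin{definition}[Moment problem]
For $\mu_0,\mu_1\in\cP_{2,+}$ and $R\in\SO(d)$, let $\cD_R(\mu_0,\mu_1)^2$ be the infimum of
\[
I(m,C)=\int_0^1\frac12|\dot m_t|^2_{C_t}+\frac18\tr\bigl(\dot C_tC_t^{-1}\dot C_tC_t^{-1}\bigr)\dd t
\]
over absolutely continuous curves $(m,C)$ with $C_t\succ0$ such that $(m_i,C_i)=(\mean(\mu_i),\cov(\mu_i))$ for $i=0,1$ and $A_1=C_1^{1/2}R$.
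\end{definition}

Admitting semidefinite $C_t$ would change nothing. Indeed, $|\frac{\mathrm d}{\mathrm dt}\log\det C|^2\le d\tr(\dot CC^{-1}\dot CC^{-1})$, so a singular matrix cannot be reached at finite cost.

\subsubsection{The splitting theorem}

The following is \cite[Theorem~1.7]{BEHMS}. We prove it in Section~\ref{sec:shape}.

\begin{theorem}[Splitting up to a rotation]\label{thm:main}
For all $\mu_0,\mu_1\in\cP_{2,+}$, the distance $\cW(\mu_0,\mu_1)$ is finite and
\begin{equation}\label{eq:main}
\cW(\mu_0,\mu_1)^2=\inf_{R\in\SO(d)}\bigl\{\cW_{0,\Id}(R_\#\bar\mu_0,\bar\mu_1)^2+\cD_R(\mu_0,\mu_1)^2\bigr\}.
\end{equation}
\end{theorem}

\subsubsection{Geodesics}

Minimizing curves are constructed in \cite[Theorems~1.12 and~1.14]{BEHMS} under a smallness or a symmetry assumption, and the general case is left open there. Our formulation settles it with little extra work. This complement is proved in Section~\ref{sec:geo} and is not needed for Theorem~\ref{thm:main}.

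\begin{theorem}[Existence of minimizers]\label{thm:geo}\hfill
\begin{enumerate}
\item For all $\mu_0,\mu_1\in\cP_{2,+}$, the infima in \eqref{eq:W} and \eqref{eq:main} are attained.
\item For all $\mu_0,\mu_1\in\cP_{0,\Id}$, the infimum defining $\cW_{0,\Id}(\mu_0,\mu_1)$ is finite and attained.
\end{enumerate}
\end{theorem}

\section{Shape and moments of a random vector}\label{sec:shape}

\subsection{Processes and their basic properties}

A \emph{process} is a curve $X\in H^1([0,1];L^2(\Omega;\R^d))$ over some probability space $\Omega$. Thus $X_t=X_0+\int_0^t\dot X_s\dd s$, with $X_0$ square integrable on $\Omega$ and $\dot X$ square integrable on $[0,1]\times\Omega$. Bounded bilinear expressions in $H^1$ curves are again in $H^1$ and obey the product rule. In particular, the \emph{moments} $m_t=\E X_t$ and $C_t=\Cov(X_t)$ are in $H^1$. The \emph{action} of $X$ is
\[
\cA(X)=\frac12\int_0^1a_t^2\dd t,\qquad a_t=\bigl(\E|\dot X_t|_{C_t}^2\bigr)^{1/2}.
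\]
We say that $X$ \emph{joins} $\law X_0$ to $\law X_1$. It is \emph{non-degenerate} if $C_t\succ0$ for all $t$, in which case $\cA(X)<\infty$ by continuity of $C$. It is \emph{normalized} if $(m_t,C_t)=(0,\Id)$ for all $t$.

\begin{lemma}[Covariance bound]\label{lem:bound}
If $\cA(X)<\infty$, then $C_t\preccurlyeq\exp\bigl(2|\int_s^ta_r\dd r|\bigr)\,C_s$ for all $s,t$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^d$ and let $h_t=\ip{\xi}{C_t\xi}$. Since $\ip{\xi}{v}^2\le h_t|v|_{C_t}^2$ for $v\in\im C_t$, Cauchy--Schwarz gives
\[
|\dot h_t|=2\bigl|\E\bigl[\ip{\xi}{X_t-m_t}\ip{\xi}{\dot X_t}\bigr]\bigr|\le2a_th_t\qquad\text{for a.e. }t.
\]
Now apply Gronwall's inequality.
\end{proof}

We use the \emph{superposition principle} \cite[Theorem~8.2.1]{AGS} in the following form. If $(\mu,V)\in\CE(\mu_0,\mu_1)$ and $\int_0^1\!\int|V_t|^2\dd\mu_t\dd t<\infty$, then there is a process with $\law X_t=\mu_t$ for all $t$ and $\dot X_t=V_t(X_t)$ almost everywhere.

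\begin{lemma}[Lagrangian formulation]\label{lem:lift}
For $\mu_0,\mu_1\in\cP_{2,+}$, the infimum of $\cA$ over non-degenerate processes joining $\mu_0$ to $\mu_1$ equals $\cW(\mu_0,\mu_1)^2$. For $\mu_0,\mu_1\in\cP_{0,\Id}$, the infimum over normalized ones equals $\cW_{0,\Id}(\mu_0,\mu_1)^2$.
\end{lemma}

\begin{proof}
Let $(\mu,V)$ have finite cost in \eqref{eq:W}. Then $\tr\cov(\mu_t)$ is bounded. (This is immediate if weak continuity in $\cP_2$ is taken to include continuity of second moments. Appendix~\ref{app} proves it for curves that are only narrowly continuous.) As $|v|^2\le\tr C\,|v|_C^2$ on $\im C$, the superposition principle applies. It gives a process with laws $\mu_t$ whose action is the cost of $(\mu,V)$, and which is non-degenerate by Lemma~\ref{lem:bound}.

Conversely, let $X$ be non-degenerate and put $\mu_t=\law X_t$. On $[0,1]\times\Omega$, write the conditional expectation of $\dot X_t$ given $(t,X_t)$ as $V_t(X_t)$. For a test function $\varphi$, the identity $\E\int_0^1\frac{\mathrm d}{\mathrm dt}\varphi(t,X_t)\dd t=0$ is the continuity equation for $(\mu,V)$. By Jensen's inequality, the cost of $(\mu,V)$ is at most $\cA(X)$.

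Both constructions preserve the laws at all times, and hence the constraint $\mu_t\in\cP_{0,\Id}$.
\end{proof}

\subsection{Splitting the action: Proof of Theorem~\ref{thm:main}}\label{sec:split}

The frame is obtained from a linear equation. Put $L=\frac12\dot CC^{-1}$ and solve $\dot A=LA$ with $A_0=C_0^{1/2}$. Both $AA^\T$ and $C$ solve $\dot S=LS+SL^\T$ with $S_0=C_0$, so $AA^\T=C$. Hence $C^{-1}A=A^{-\T}$, and $A$ solves \eqref{eq:frame}. Conversely, any solution of \eqref{eq:frame} has $\frac{\mathrm d}{\mathrm dt}(AA^\T)=\dot C$ and therefore solves the linear equation. By continuity $\det A_t>0$, so $C_1^{-1/2}A_1\in\SO(d)$.

\begin{proposition}[Pythagoras]\label{prop:pyth}
Let $(m,C)$ be an $H^1$ curve with $C_t\succ0$, and let $A$ be its frame. Then $X=m+AY$ is a bijection between normalized processes $Y$ and processes $X$ with moments $(m,C)$, and
\[
\cA(X)=I(m,C)+\cA(Y).
\]
\end{proposition}

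\begin{proof}
The first claim holds because $A,A^{-1}\in H^1$ and $AA^\T=C$. Put $b=A^{-1}\dot m$ and $B=A^{-1}\dot A=\frac12A^{-1}\dot CA^{-\T}$, and note that $B$ is symmetric. For a.e.\ $t$,
\[
A^{-1}\dot X=b+BY+\dot Y.
\]
The three terms are orthogonal in $L^2(\Omega;\R^d)$. Indeed, $b$ is deterministic, the other two are centered, and
\[
2\,\E\ip{BY}{\dot Y}=\tr\Bigl(B\,\frac{\mathrm d}{\mathrm dt}\E[YY^\T]\Bigr)=0.
\]
Since $C^{-1}=A^{-\T}A^{-1}$, we obtain
\[
\E|\dot X|_C^2=|b|^2+\tr(B^2)+\E|\dot Y|^2=|\dot m|_C^2+\tfrac14\tr\bigl(\dot CC^{-1}\dot CC^{-1}\bigr)+\E|\dot Y|^2 .
\]
Integrate in time and divide by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take independent $X_0\sim\mu_0$ and $X_1\sim\mu_1$. The process $(1-t)X_0+tX_1$ has covariance $(1-t)^2\cov(\mu_0)+t^2\cov(\mu_1)\succ0$. It is thus non-degenerate, and $\cW(\mu_0,\mu_1)<\infty$.

Now fix a curve $(m,C)$ with $C_t\succ0$ from the moments of $\mu_0$ to those of $\mu_1$. Assume $I(m,C)<\infty$, or equivalently $(m,C)\in H^1$, and write $A_1=C_1^{1/2}R$. For $X=m+AY$ we have
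\[
X_0=m_0+C_0^{1/2}Y_0,\qquad X_1=m_1+C_1^{1/2}RY_1 .
\]
So $X$ joins $\mu_0$ to $\mu_1$ exactly when $RY$ joins $R_\#\bar\mu_0$ to $\bar\mu_1$. The map $Y\mapsto RY$ is a bijection of the normalized processes that preserves the action. By Proposition~\ref{prop:pyth} and Lemma~\ref{lem:lift}, the infimum of $\cA(X)$ over processes with moments $(m,C)$ joining $\mu_0$ to $\mu_1$ is therefore
\[
I(m,C)+\cW_{0,\Id}(R_\#\bar\mu_0,\bar\mu_1)^2 .
\]
Take the infimum over all $(m,C)$ with a given $R$, and then over $R$. By Lemma~\ref{lem:lift} this gives \eqref{eq:main}.
\end{proof}

\begin{example}[The optimal coupling can have infinite cost]\label{ex}
With $s=1-2t$, let $\mu_t$ be the uniform measure on the points $(-4,s)$, $(0,-2s)$, $(4,s)$ of $\R^2$. Matching the atoms of $\mu_0$ and $\mu_1$ vertically gives squared displacements with sum $24$. Any other matching moves two atoms horizontally by at least $4$, so its sum is at least $32$. Hence $(\mu_t)$ is the unique Wasserstein geodesic between $\mu_0,\mu_1\in\cP_{2,+}$. However,
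\[
\cov(\mu_t)=\diag\bigl(32/3,\ 2(1-2t)^2\bigr)
\]
is singular at $t=\frac12$, and the cost in \eqref{eq:W} is $\int_0^12(1-2t)^{-2}\dd t=\infty$. Thus the bound $\cov(\mu_t)\succcurlyeq(1-t)^2\cov(\mu_0)+t^2\cov(\mu_1)$ of \cite[Proposition~2.1]{BEHMS}, from which finiteness is deduced there, can fail. For the independent coupling it holds with equality.
\end{example}

\section{Geodesics for arbitrary marginals: Proof of Theorem~\ref{thm:geo}}\label{sec:geo}

\noindent\textbf{Strategy.}
The action depends only on means and on inner products in $L^2(\Omega)$. We record these by curves of matrices of a fixed size, pass to the limit in finite dimensions, and then rebuild a process. No second moment can be lost in this limit.

\begin{lemma}[Reduction to matrices]\label{lem:gram}
For every piecewise affine process $X$ there is a continuous piecewise affine curve $F\colon[0,1]\to\R^{d\times3d}$ with
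\[
F_tF_t^\T=\Cov(X_t),\qquad\dot F_t\dot F_t^\T=\Cov(\dot X_t)\ \text{ a.e.},\qquad F_0F_1^\T=\Cov(X_0,X_1).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is centered. Let $0=t_0<\dots<t_\ell=1$ be its break points, and let $H_k\subset L^2(\Omega)$ be the span of the components of $X_0$, $X_{t_{k-1}}$ and $X_{t_k}$. Since $\dim H_k\le3d$, we can successively choose linear isometries $\iota_k\colon H_k\to\R^{3d}$ such that $\iota_{k+1}=\iota_k$ on $H_k\cap H_{k+1}$. For $t\in[t_{k-1},t_k]$, let the rows of $F_t$ be the images under $\iota_k$ of the components of $X_t$. The definitions agree at the break points, and every $\iota_k$ sends the components of $X_0$ to the rows of $F_0$. The three identities follow because each $\iota_k$ preserves inner products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Let $w$ be $\cW(\mu_0,\mu_1)^2$ in case~(1) and $\cW_{0,\Id}(\mu_0,\mu_1)^2$ in case~(2). In case~(1), $w<\infty$ by Theorem~\ref{thm:main}. In case~(2), $w<\infty$ because $\cos(\frac{\pi t}2)X_0+\sin(\frac{\pi t}2)X_1$ is normalized for independent $X_i\sim\mu_i$.

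\smallskip\noindent\textbf{Step 1.}
Take a minimizing sequence $X^n$ in Lemma~\ref{lem:lift}, with moments $(m^n,C^n)$. By Lemma~\ref{lem:bound} there is $c>0$ such that
\begin{equation}\label{eq:unif}
c^{-1}\Id\preccurlyeq C^n_t\preccurlyeq c\,\Id\qquad\text{for all $n$ and $t$}.
\end{equation}
For fixed $n$, the piecewise affine interpolants of $X^n$ converge to $X^n$ in $H^1$ as the mesh tends to zero. Their moments then converge uniformly, and by \eqref{eq:unif} their actions converge. After enlarging $c$, we may therefore assume that each $X^n$ is piecewise affine, joins $\mu_0$ to $\mu_1$ and satisfies \eqref{eq:unif}, and that $\cA(X^n)\to w$. In case~(2) the new $X^n$ need not be normalized, but we can arrange that $(m^n,C^n)\to(0,\Id)$ uniformly.

\smallskip\noindent\textbf{Step 2.}
With $F^n$ from Lemma~\ref{lem:gram} we have $\cA(X^n)=J(m^n,F^n)$, where
\[
J(m,F)=\frac12\int_0^1\bigl|(FF^\T)^{-1/2}\dot m\bigr|^2+\bigl\|(FF^\T)^{-1/2}\dot F\bigr\|_\HS^2\dd t .
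\]
By \eqref{eq:unif}, and since $m_0^n$ is fixed, $(m^n,F^n)$ is bounded in $H^1$. A subsequence converges uniformly and weakly in $H^1$ to some $(m,F)$, with $FF^\T\succcurlyeq c^{-1}\Id$. The weights in $J$ converge uniformly, so weak lower semicontinuity of the $L^2$ norm gives $J(m,F)\le w$. In case~(2) we also have $m=0$ and $FF^\T=\Id$.

\smallskip\noindent\textbf{Step 3.}
The laws of $(X_0^n,X_1^n)$ have fixed marginals in $\cP_2$, so they are tight with uniformly integrable second moments. Along a further subsequence they converge, together with their second moments, to the law of a pair $(X_0,X_1)$ with $X_i\sim\mu_i$. Passing to the limit in Lemma~\ref{lem:gram} gives
\[
\Cov(Z)=MM^\T,\qquad\text{where}\quad Z=\begin{pmatrix}X_0-m_0\\X_1-m_1\end{pmatrix},\quad M=\begin{pmatrix}F_0\\F_1\end{pmatrix}.
\]
In particular $Z\in\im M$ almost surely. Let $M^\dagger$ be the pseudo-inverse, so that $P=M^\dagger M$ is an orthogonal projection. Take a standard Gaussian vector $G$ in $\R^{3d}$ independent of $Z$, and set
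\[
\zeta=M^\dagger Z+(\Id-P)G .
\]
Then $\E\zeta=0$, $\Cov(\zeta)=P+(\Id-P)=\Id$ and $M\zeta=Z$. So $X_t=m_t+F_t\zeta$ joins $\mu_0$ to $\mu_1$, has moments $(m,FF^\T)$, and has action $J(m,F)\le w$. In case~(2) it is normalized. The pair $(\mu,V)$ built from $X$ in the proof of Lemma~\ref{lem:lift} is thus a minimizer.

Finally, in case~(1) write $C=FF^\T$, $X=m+AY$ and $A_1=C_1^{1/2}R$ as in Section~\ref{sec:split}. Then
\[
w=\cA(RY)+I(m,C)\ge\cW_{0,\Id}(R_\#\bar\mu_0,\bar\mu_1)^2+\cD_R(\mu_0,\mu_1)^2,
\]
so $R$ attains the infimum in \eqref{eq:main}.
\end{proof}

\appendix

\section{Narrowly continuous curves}\label{app}

If continuity of $(\mu_t)$ is tested only against bounded continuous functions, the variance is not bounded a priori. The next lemma shows that finite cost forces it to be, so that Lemma~\ref{lem:lift} holds under this convention too.

\begin{lemma}
Let $(\mu,V)\in\CE(\mu_0,\mu_1)$, and suppose that $a_t=(\int|V_t|^2_{\cov(\mu_t)}\dd\mu_t)^{1/2}$ is square integrable. Then $f(t)=\tr\cov(\mu_t)$ is bounded on $[0,1]$.
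\end{lemma}

\begin{proof}
The function $f(t)=\frac12\iint|x-y|^2\dd\mu_t(x)\dd\mu_t(y)$ is finite and lower semicontinuous. Call a compact interval \emph{bad} if $f$ is unbounded on it. On any other compact interval $V$ is square integrable, so the superposition principle and Lemma~\ref{lem:bound} apply there. With $K=\exp(2\int_0^1a_t\dd t)$, it follows that a compact interval is bad as soon as it contains points $s,t$ with $f(t)>Kf(s)$.

Let $Q$ be bad and let $n\ge\min_Qf$. Choose $t\in Q$ with $f(t)>Kn$, and let $U$ be the component of $t$ in the relatively open set $Q\cap\{f>n\}$. Since $U\ne Q$, its closure contains a point where $f\le n$ and is therefore bad. As $f$ is finite at the endpoints, it is unbounded on $U$, and some $t'\in U$ has $f(t')>Kf(t)$. The interval between $t$ and $t'$ is then a bad subinterval of $Q$ on which $f>n$.

If $[0,1]$ were bad, repeating this with $n\to\infty$ would give nested compact intervals. At a common point we would have $f=\infty$, a contradiction.
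\end{proof}

\end{document}
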